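\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\dist}{dist}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Scattering at and beyond the threshold]{Scattering at and beyond the energy threshold for NLS with combined nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
(i\partial_t+\Delta)u=-|u|^{\frac4{d-2}}u+|u|^pu,\qquad d\ge3,\quad \tfrac4d\le p<\tfrac4{d-2},
\]
in $H^1(\R^d)$. For $(d,p)=(4,1)$, Ardila, Ma, Murphy and Zheng proved scattering when $\|\nabla u_0\|_2<\|\nabla W\|_2$ and the energy equals that of the energy-critical ground state $W$. We prove this for all $d$ and $p$, without symmetry. For $d\geq4$ we remove the energy hypothesis: every solution with $\limsup\|\nabla u(t)\|_2\le\|\nabla W\|_2$ scatters. For all $d\ge3$ we also prove a one-pass theorem above the threshold, uniformly in the mass. Examples show that the thresholds are sharp.
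\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{CNLS}\tag{CNLS}
\begin{cases}
(i\partial_t+\Delta)u=-|u|^{\frac4{d-2}}u+|u|^pu,\\
u|_{t=0}=u_0\in H^1(\R^d),
\end{cases}
\qquad d\ge3,\quad \tfrac4d\le p<\tfrac4{d-2}.
\end{equation}
These restrictions on $d$ and $p$ hold throughout. The endpoint $p=\frac4d$ is the mass-energy double critical equation. With $2^*=\frac{2d}{d-2}$, the conserved \emph{energy} and \emph{mass} are
\[
E(u)=\int\Big(\tfrac12|\nabla u|^2-\tfrac1{2^*}|u|^{2^*}+\tfrac1{p+2}|u|^{p+2}\Big)dx,\qquad M(u)=\int|u|^2dx .
\]
We denote the maximal lifespan by $(T_-,T_+)$ and set
\[
q=\tfrac{2(d+2)}{d-2},\qquad r=\tfrac{2(d+2)}d,\qquad Z(I)=L^q_{t,x}(I\times\R^d).
\]
A solution \emph{scatters forward} if $T_+=\infty$, $u\in L^q_{t,x}\cap L^r_{t,x}([0,\infty)\times\R^d)$, and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$. Backward scattering is defined likewise.

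At small scales, \eqref{CNLS} is modeled by the focusing energy-critical equation
\begin{equation}\label{NLS}\tag{NLS}
(i\partial_t+\Delta)w=-|w|^{\frac4{d-2}}w,\qquad w|_{t=0}\in\dot H^1(\R^d).
\end{equation}
Its energy is $E^c(w)=\frac12\|\nabla w\|_2^2-\frac1{2^*}\|w\|_{2^*}^{2^*}$, and its \emph{ground state} is the static solution
\[
W(x)=\big(1+\tfrac{|x|^2}{d(d-2)}\big)^{-\frac{d-2}2}.
\]

The general theory of NLS with two powers goes back to Tao, Vi\c san and Zhang \cite{TVZ}. For \eqref{CNLS}, Miao, Xu and Zhao \cite{MXZ3,MXZ5} proved scattering below $E^c(W)$ for particular intercritical powers. Ardila, Murphy and Zheng \cite{AMZ} reached the energy $E^c(W)$ for radial data with $(d,p)=(3,2)$. In the double critical case the following is known.

\begin{theorem}[\cite{CMZ,Luo,AMMZ}]\label{T:old}
Let $p=\frac4d$ and $\|\nabla u_0\|_2<\|\nabla W\|_2$. The solution to \eqref{CNLS} scatters in both time directions in each of the following cases:
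\begin{itemize}
\item[(i)] $E(u_0)<E^c(W)$, with $u_0$ radial if $d=3$;
\item[(ii)] $E(u_0)=E^c(W)$ and $d=4$.
\end{itemize}
\end{theorem}

Part (ii) is the main theorem of Ardila, Ma, Murphy and Zheng \cite{AMMZ}, who expected it to extend to $d\geq5$ and to intercritical powers when $d\geq 4$. Our first result covers these cases, and also non-radial data in three dimensions.

\begin{theorem}[Threshold dynamics]\label{T:thr}
If $E(u_0)\le E^c(W)$ and $\|\nabla u_0\|_2<\|\nabla W\|_2$, then the solution to \eqref{CNLS} is global and scatters in both time directions.
\end{theorem}

These hypotheses imply $\|\nabla u(t)\|_2<\|\nabla W\|_2$ for all $t$. It turns out that this bound suffices by itself, whatever the energy, and even with asymptotic equality.

\begin{theorem}[Scattering without an energy constraint]\label{T:crit}
Let $u$ solve \eqref{CNLS}, with $u$ radial if $d=3$. Then $u$ scatters forward provided that
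\[
\text{\rm(a)}\ \ \limsup_{t\to T_+}\|\nabla u(t)\|_2\le\|\nabla W\|_2
\qquad\text{or}\qquad
\text{\rm(b)}\ \ \limsup_{t\to T_+}\|u(t)\|_{2^*}<\|W\|_{2^*}.
\]
\end{theorem}

Condition (b) is also necessary for scattering. Criterion (a) is false for \eqref{NLS}, as $W$ shows.

Slightly above the threshold, information at a single time is enough. Define
\[
\delta(f):=\|\nabla W\|_2^2-\|\nabla f\|_2^2 .
\]

\begin{theorem}[Dynamics beyond the threshold]\label{T:above}
There exist $\eps_*,C_*>0$, depending only on $d$ and $p$, with the following property. Let $0\le\eps\le\eps_*$, and let $u$ solve \eqref{CNLS} with
\begin{equation}\label{En}
E(u)\le E^c(W)+\eps^2 .
\end{equation}
\begin{itemize}
\item[(i)] Either $u$ scatters forward, or $\delta(u(t))\le C_*\eps$ for all $t$ close to $T_+$.
\item[(ii)] If $\delta(u_0)>C_*\eps$, then $u$ scatters in at least one time direction.
\end{itemize}
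\end{theorem}

\begin{theorem}[Sharpness]\label{T:sharp}
There exists $c_*>0$ such that for every small $\eps>0$ there is a radial $u_0\in C_c^\infty(\R^d)$ obeying \eqref{En} and $\delta(u_0)\ge c_*\eps$, whose solution scatters in neither direction and satisfies $|\delta(u(t))|\le C_*\eps$ on $(T_-,T_+)$.
\end{theorem}

Thus neither the energy level in Theorem~\ref{T:thr} nor the constants in Theorem~\ref{T:crit} can be raised, and the gap in Theorem~\ref{T:above}(ii) has the optimal order.

We use the scattering theory for \eqref{NLS} at and below $E^c(W)$, recalled in Theorem~\ref{T:NLS}. For non-radial data in three dimensions, this theory is due to the recent preprints of Su and Zhao \cite{SZ3} (see also \cite{CH}) and of Chen and Wang \cite{CW}. Criterion (b) is modeled on a theorem of Duyckaerts and Roudenko \cite{DR} for \eqref{NLS}, which assumes radial symmetry when $d=3,4$. Theorem~\ref{T:above} is a non-radial counterpart of the scattering half of the one-pass theorems of Nakanishi--Schlag \cite{NS} and Nakanishi--Roy \cite{NR}.

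We do not prove Theorem~\ref{T:crit} for non-radial solutions in three dimensions. The only missing ingredient is Proposition~\ref{P:pot} for the quintic equation. We also do not address finite-time blowup.

\subsection{Strategy of the proof, part I}
The argument of \cite{AMMZ} relies on the double-track profile decomposition and on a non-scattering solution of minimal mass. We use neither, and instead treat large and small scales separately.

Large scales are handled for one solution at a time. An interaction Morawetz estimate shows that a solution can fail to scatter only by accumulating a large $Z$-norm on short time intervals. Small scales are handled by weak limits, which solve \eqref{NLS}. The two are linked by Lemma~\ref{L:rad}: the correlation of a solution with an outgoing free wave is almost constant, with a bound independent of the mass.

This lemma first limits the number of independent bubbles, and so produces a non-scattering solution to \eqref{NLS}. It also prevents a solution that leaves the ground states from coming back. Indeed, such a solution emits a free wave, and ground states are almost orthogonal to dispersed waves.

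\subsection{Strategy of the proof, part II}
The scattering theorems follow from five propositions.

\begin{proposition}[Non-scattering solutions concentrate]\label{P:conc}
Suppose that a solution $u$ to \eqref{CNLS} obeys $\limsup_{t\to T_+}\|u(t)\|_{2^*}\le\|W\|_{2^*}$ and does not scatter forward. Then there are compact intervals $I_n\subset[0,T_+)$ with $\inf I_n\to T_+$, $|I_n|\to0$ and $\|u\|_{Z(I_n)}\to\infty$.
\end{proposition}

\begin{proposition}[Small-scale limits]\label{P:lim}
Let $u_n$ solve \eqref{CNLS} on compact intervals $I_n$, with
\[
\sup_n\sup_{t\in I_n}\big(\|\nabla u_n(t)\|_2+\|u_n(t)\|_{p+2}^{p+2}\big)\le A,\qquad |I_n|\to0,\qquad\|u_n\|_{Z(I_n)}\to\infty .
\]
Along a subsequence, there exist $t_n\in I_n$, $x_n\in\R^d$, $\lambda_n\to0$, and a solution $w$ to \eqref{NLS} on some $[0,T^*)$ with $\|w\|_{Z([0,T^*))}=\infty$, such that the following holds. For each $t\in[0,T^*)$, we have $t_n+\lambda_n^2t\in I_n$ for large $n$, and
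\[
\lambda_n^{\frac{d-2}2}u_n(t_n+\lambda_n^2t,x_n+\lambda_n\,\cdot)\rightharpoonup w(t)\quad\text{in }\dot H^1.
\]
\end{proposition}

\begin{proposition}[Potential energy criterion]\label{P:pot}
Let $w$ solve \eqref{NLS} on $[0,T^*)$, with $w$ radial if $d=3$. If $\|w\|_{Z([0,T^*))}=\infty$, then $\sup_{0\le t<T^*}\|w(t)\|_{2^*}\ge\|W\|_{2^*}$.
\end{proposition}

This is the theorem of \cite[Section 3]{DR}, except for non-radial solutions in $d=4$, which we treat here. The last two propositions describe solutions that come near the ground states.

\begin{proposition}[Ejection]\label{P:eject}
There exist $\delta_0>0$ and $C_1\geq1$ such that the following holds for every $\eps\ge0$ and every solution to \eqref{CNLS} obeying \eqref{En}.
\begin{itemize}
\item[(i)] If $\eps\le|\delta(u(t))|\le\delta_0$ on $[t_1,t_2]$, then on this interval
\[
|\delta(u(t))|\le C_1\big(|\delta(u(t_1))|+|\delta(u(t_2))|\big).
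\]
\item[(ii)] There is no $t_1$ such that $\eps\le|\delta(u(t))|\le\delta_0$ on $[t_1,T_+)$.
\end{itemize}
\end{proposition}

\begin{proposition}[One pass]\label{P:pass}
There exists $\delta_1\in(0,\delta_0)$ with the following property. Let $u$ solve \eqref{CNLS} with $E(u)\le E^c(W)+\delta_1^2$. If $t_1<t_2$, $\delta(u(t_1))\le\delta_1$ and $\delta(u(t_2))\ge\delta_0$, then $\delta(u(t))>\delta_1$ on $[t_2,T_+)$.
\end{proposition}

\subsection{Organization of the paper}
Section~\ref{S:pre} collects the tools. Sections~\ref{S:conc}--\ref{S:pass} prove Propositions~\ref{P:conc}, \ref{P:lim}, \ref{P:pot} and~\ref{P:pass}, and Section~\ref{S:main} deduces Theorems~\ref{T:thr}--\ref{T:above}. Appendix~\ref{S:mod} contains the modulation analysis and the proof of Proposition~\ref{P:eject}. Appendix~\ref{S:sharp} proves Theorem~\ref{T:sharp}.

\subsection*{Notation}
All constants may depend on $d$ and $p$. We write $\|\cdot\|_a$ for the $L^a(\R^d)$ norm, $(f,g)=\Re\int f\bar g$, and $(f,g)_{\dot H^1}=(\nabla f,\nabla g)$. The Strichartz space is $S(I)=L^\infty_tL^2_x\cap L^2_tL^{2^*}_x(I\times\R^d)$, and $S'(I)$ is the dual Strichartz space. We fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. The orbit of $W$ under phase rotations, translations and $\dot H^1$-scalings is denoted by $\W$. Distances to $\W$ are measured in $\dot H^1$.

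\section{Preliminaries}\label{S:pre}

Let $P_N$, $P_{\le N}$, $P_{>N}$ be the usual Littlewood--Paley projections. Besides the Bernstein and Strichartz estimates, we use the refined Sobolev inequality \cite{GMO}: for $f\in\dot H^1$ and $1<a<b<\infty$,
\begin{equation}\label{GMO}
\|f\|_b^b\lesssim\|\nabla f\|_a^a\Big(\sup_NN^{-\frac a{b-a}}\|P_Nf\|_\infty\Big)^{b-a}.
\end{equation}

To keep track of scaling, we consider for $\gamma\ge0$ the equation
\begin{equation}\label{G}
(i\partial_t+\Delta)u=F_\gamma(u):=-|u|^{\frac4{d-2}}u+\gamma|u|^pu,
\end{equation}
with energy $E_\gamma(u)=E^c(u)+\frac\gamma{p+2}\|u\|_{p+2}^{p+2}$. If $u$ solves \eqref{CNLS}, then $\lambda^{\frac{d-2}2}u(\lambda^2t,\lambda x)$ solves \eqref{G} with
\[
\gamma=\lambda^\beta,\qquad \beta:=2-\tfrac{(d-2)p}2>0 .
\]
This rescaling preserves the energy, $\delta$, the $Z$-norm, and the quantity $\gamma\|u\|_{p+2}^{p+2}$.

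\subsection{Variational analysis}
We have $\|\nabla W\|_2^2=\|W\|_{2^*}^{2^*}=dE^c(W)$, and the sharp Sobolev inequality reads
\begin{equation}\label{Sob}
\|W\|_{2^*}^{\frac4{d-2}}\|f\|_{2^*}^2\le\|\nabla f\|_2^2 .
\end{equation}
In particular,
\begin{equation}\label{coer}
\delta(f)\ge0\quad\Longrightarrow\quad\|f\|_{2^*}\le\|W\|_{2^*}\qtq{and}E^c(f)\ge\tfrac1d\|\nabla f\|_2^2 .
\end{equation}
If $f_n\rightharpoonup f$ in $\dot H^1$ and $\delta(f_n)\ge0$, then the Brezis--Lieb lemma and \eqref{Sob} give
\begin{equation}\label{BL}
E^c(f_n)=E^c(f)+E^c(f_n-f)+o(1)\ge E^c(f)+\tfrac1d\|\nabla(f_n-f)\|_2^2+o(1).
\end{equation}
We also need the Bianchi--Egnell inequality \cite{BE}, in the form
\begin{equation}\label{BE}
\delta(g)=0\quad\Longrightarrow\quad E^c(g)-E^c(W)\gtrsim\dist(g,\W)^2.
\end{equation}
For complex-valued functions, the underlying coercivity of the second variation is \cite[Lemma 3.5]{CFR}.

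\begin{lemma}\label{L:var}
Let $\gamma>0$ and $f\in H^1$. If $E_\gamma(f)\le E^c(W)+\eps^2$ and $|\delta(f)|\le\frac12\|\nabla W\|_2^2$, then
\[
\dist(f,\W)^2+\gamma\|f\|_{p+2}^{p+2}\lesssim\delta(f)^2+\eps^2 .
\]
In particular, $\delta(u(t))$ never vanishes along a solution to \eqref{CNLS} with $E(u)\le E^c(W)$.
\end{lemma}

\begin{proof}
Write $f=sg$ with $s>0$ and $\delta(g)=0$, so that $|s-1|\lesssim|\delta(f)|$. By \eqref{BE},
\[
E^c(f)=E^c(sW)+s^{2^*}\big(E^c(g)-E^c(W)\big)\ge E^c(W)-C\delta(f)^2+c\dist(g,\W)^2.
\]
This gives the estimate. If $\eps=\delta(f)=0$, the estimate forces $f=0$, which is absurd.
\end{proof}

\subsection{Virial identities}
For a solution to \eqref{G}, set
\[
\rho=|u|^2,\qquad j=\Im(\bar u\nabla u),\qquad\Pi=\tfrac{\gamma p}{p+2}|u|^{p+2}-\tfrac2d|u|^{2^*}.
\]
In the sense of distributions,
\begin{equation}\label{cons}
\partial_t\rho=-2\partial_kj_k,\qquad \partial_tj_k=-2\partial_l\Re(\bar u_ku_l)+\tfrac12\partial_k\Delta\rho-\partial_k\Pi .
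\end{equation}
Let $b_R=|x|^2\chi(x/R)$ and $I_R[u]=2\int\nabla b_R\cdot j\,dx$. Then
\begin{equation}\label{vir}
\begin{gathered}
\tfrac d{dt}I_R[u]=K_R[u]+O\big(\gamma\|u\|_{p+2}^{p+2}\big),\\
K_R[u]:=\int\Big(4\partial_{kl}b_R\Re(\bar u_ku_l)-\Delta^2b_R|u|^2-\tfrac4d\Delta b_R|u|^{2^*}\Big)dx .
\end{gathered}
\end{equation}
The weight $|x|^2$ gives instead
\begin{equation}\label{Kinf}
K_\infty[u]=8\|\nabla u\|_2^2-8\|u\|_{2^*}^{2^*}=\tfrac{16}{d-2}\delta(u)+8\cdot2^*\big(E^c(u)-E^c(W)\big).
\end{equation}
Each $Q\in\W$ is a static solution to \eqref{NLS} with constant phase. Hence $I_R[Q]=K_R[Q]=K_\infty[Q]=0$.

We next derive an interaction Morawetz inequality in the spirit of \cite{D4,DMu}. Its weight has a nearly isotropic Hessian, so that \eqref{Sob} applies with little loss. For $0<\kappa\le\frac12$ and $0<\ell\le1\le R$, let
\[
\psi(x)=(\ell^2+|x|^2)^{-\kappa/2},\qquad\zeta(x)=\psi(x)^{1/2}\chi(x/R),
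\]
and let $a$ be a radial function with $\nabla a=x\psi(x)\chi(x/R)$. Define
\begin{align*}
\mathcal I(t)&=2\iint\rho(y)\nabla a(x-y)\cdot j(x)\,dx\,dy,\\
D(t)&=\int\rho(y)\,\big\|\nabla\big(\zeta(\cdot-y)|u|\big)\big\|_2^2\,dy,\\
\mathcal E(t)&=\iint_{|x-y|\le2R}\rho(y)\big(|\nabla u|^2+|u|^{2^*}+\gamma|u|^{p+2}+R^{-2}|u|^2\big)(x)\,dx\,dy,
\end{align*}
and put $\theta(t)=(\|u(t)\|_{2^*}/\|W\|_{2^*})^{\frac4{d-2}}$.

\begin{lemma}\label{L:Mor}
Let $u$ be an $H^1$ solution to \eqref{G}, or an $\dot H^1$ solution with $\gamma=0$ and $d=4$. Then, with $C$ independent of $\kappa$, $\ell$ and $R$,
\[
\mathcal I'\ge4\big[(1-\kappa)^3-\theta\big]D+\gamma\iint_{|x-y|\le R}\psi(x-y)\rho(y)|u(x)|^{p+2}dx\,dy-CR^{-\kappa}\mathcal E .
\]
\end{lemma}

\begin{proof}
By \eqref{cons}, with the derivatives of $a$ evaluated at $x-y$,
\begin{align*}
\mathcal I'=\iint\Big\{&4a_{kl}\big[\rho(y)\Re(\bar u_ku_l)(x)-j_k(x)j_l(y)\big]\\
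&-\Delta^2a\,\rho(x)\rho(y)+2\Delta a\,\rho(y)\Pi(x)\Big\}dx\,dy.
\end{align*}
In the $\dot H^1(\R^4)$ case, one inserts a cutoff in $y$ and removes it by dominated convergence. This is possible because $\sum_\square\|u\|_{L^2(\square)}^4\le\|u\|_4^4$, where the sum is over a tiling by unit cubes. The same bound gives $|\mathcal I|\le C_R\|\nabla u\|_2^4$ in that case.

The region $R\le|x-y|\le2R$ contributes $O(R^{-\kappa}\mathcal E)$. For $|x|\le R$ we have $(1-\kappa)\psi\,\mathrm{Id}\le D^2a\le\psi\,\mathrm{Id}$. Moreover, with $h=\ell^2+|x|^2$,
\begin{align*}
-\Delta^2a=\kappa\psi\big[&(d-\kappa)(d-2-\kappa)h^{-1}+2(\kappa+2)(d-2-\kappa)\ell^2h^{-2}\\
&+(\kappa+2)(\kappa+4)\ell^4h^{-3}\big]\ge0 .
\end{align*}
As in \cite{PV,SZ3}, write $\Re(\bar u_ku_l)=\partial_k|u|\partial_l|u|+j_kj_l/\rho$. After symmetrizing in $x$ and $y$, the terms containing $j$ become $2a_{kl}\xi_k\xi_l\ge0$, where
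\[
\xi=\tfrac{|u(y)|}{|u(x)|}j(x)-\tfrac{|u(x)|}{|u(y)|}j(y)
\]
and $j/|u|:=0$ on $\{u=0\}$. So the region $|x-y|\le R$ contributes at least
\[
\iint_{|x-y|\le R}\rho(y)\psi(x-y)\big[4(1-\kappa)|\nabla|u||^2-4|u|^{2^*}+\gamma|u|^{p+2}\big](x)\,dx\,dy .
\]
Fix $y$ and let $v=|u(y+\cdot)|$. H\"older's inequality and \eqref{Sob} give $\int\zeta^2v^{2^*}\le\theta\|\nabla(\zeta v)\|_2^2$. Since $|\nabla\psi^{1/2}|\le\frac\kappa{2|x|}\psi^{1/2}$, Hardy's inequality gives
\[
(1-\kappa)\|\nabla(\zeta v)\|_2\le\big\|\psi^{1/2}\nabla\big(\chi(\cdot/R)v\big)\big\|_2 .
\]
The square of the right side equals $\int_{|x|\le R}\psi|\nabla v|^2$ plus an integral over $R\le|x|\le2R$. The latter again contributes $O(R^{-\kappa}\mathcal E)$.
\end{proof}

\subsection{Well-posedness, stability, and weak limits}
Equation \eqref{G} is locally well-posed in $H^1$, and in $\dot H^1$ if $\gamma=0$; see \cite{TVZ,AIKN,KVc}. On compact subintervals of the lifespan, solutions have finite Strichartz norms and depend continuously on the data. If $T_+<\infty$ and $\|\nabla u(t)\|_2$ is bounded on $[0,T_+)$, then $\|u\|_{Z([0,T_+))}=\infty$.

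Suppose $\|\nabla u\|_{L^\infty_tL^2_x(I)}\le A$. Placing $|u|^{\frac4{d-2}}$ in $L_{t,x}^{\frac{d+2}2}$ and $|u|^p$ in $L_t^{2/\beta}L_x^{2^*/p}$, we obtain
\begin{equation}\label{B}
\|\nabla F_\gamma(u)\|_{S'(I)}\lesssim\Big(\|u\|_{Z(I)}^{\frac4{d-2}}+\gamma A^p|I|^{\beta/2}\Big)\|\nabla u\|_{S(I)} .
\end{equation}
By subdividing $I$, it follows that $\|\nabla u\|_{S(I)}$ is bounded in terms of $A$, $\|u\|_{Z(I)}$ and $\gamma|I|^{\beta/2}$. The mass plays no role here or in the next three lemmas.

\begin{lemma}[Stability]\label{L:stab}
Let $w$ solve \eqref{NLS} on a compact interval $J\ni0$, and let $u$ solve \eqref{G}. If $\gamma+\|u(0)-w(0)\|_{\dot H^1}$ is small enough, then $u$ exists on $J$. Moreover, $\|u-w\|_{L^\infty_t\dot H^1_x(J)\cap Z(J)}\to0$ as this quantity tends to zero.
\end{lemma}

\begin{proof}
Consider a subinterval containing $0$ on which the norm of $u-w$ is at most $1$. There $\|\nabla u\|_S\lesssim_w1$, and $u$ solves \eqref{NLS} up to an error $e$ with $\|\nabla e\|_{S'}\lesssim_w\gamma$. The stability theorem for \eqref{NLS} \cite{TV,KVc} improves the bound $1$ to $o(1)$. A continuity argument finishes the proof.
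\end{proof}

\begin{lemma}[Weak limits]\label{L:weak}
Let $u_n$ solve \eqref{G} with $\gamma=\gamma_n\to0$ on a compact interval $J$, and suppose $u_n$ is bounded in $L^\infty_t\dot H^1_x(J)\cap Z(J)$. Along a subsequence, $u_n(t)\rightharpoonup w(t)$ in $\dot H^1$ for all $t\in J$, where $w$ is a strong solution to \eqref{NLS}.
\end{lemma}

\begin{proof}
The sequence $\partial_tu_n$ is bounded in $L^\infty_tH^{-1}_{\rm loc}$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $C_tL^k_{\rm loc}$ for all $k<2^*$. The limit $w$ solves \eqref{NLS} in distributions. It inherits the bounds $w\in Z(J)$ and $\nabla w\in S(J)$, so $\nabla F_0(w)\in S'(J)$. By Strichartz estimates, $w\in C_t\dot H^1_x$ and Duhamel's formula holds.
\end{proof}

The next lemma is related to Tao's construction of the radiation term as a weak limit \cite{Tao}. What matters for us is its uniformity.

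\begin{lemma}[Persistence of radiation]\label{L:rad}
Let $u$ solve \eqref{G} on $I$, with $\gamma\le1$ and $\|\nabla u(t)\|_2+\gamma\|u(t)\|_{p+2}^{p+2}\le A$ on $I$. For every Schwartz function $\phi$,
\[
\big|\tfrac d{dt}(u(t),e^{it\Delta}\phi)_{\dot H^1}\big|\le C(A,\phi)\langle t\rangle^{-6/5},\qquad t\in I .
\]
\end{lemma}

\begin{proof}
Let $v=e^{it\Delta}\phi$. The derivative equals $(iF_\gamma(u),\Delta v)$. Split $F_\gamma=F^\flat+F^\sharp$, where $F^\flat(z)=\chi(|z|)F_\gamma(z)$. Then $|F^\sharp(u)|\lesssim|u|^{2^*}$ and $|\nabla F^\flat(u)|\lesssim\Phi|\nabla u|$, with
\[
\Phi=\min(|u|,1)^{\frac4{d-2}}+\gamma\min(|u|,1)^p .
\]
Since $p\ge\frac4d$, we have $\frac{p(d+2)}2\ge p+2$. Thus $\Phi^{\frac{d+2}2}\lesssim|u|^{2^*}+\gamma|u|^{p+2}$. Integrating by parts in the term with $F^\flat$, we bound the derivative by a multiple of
\[
\|u\|_{2^*}^{2^*}\|\Delta v\|_\infty+\|\Phi\|_{\frac{d+2}2}\|\nabla u\|_2\|\nabla v\|_q\lesssim_{A,\phi}\langle t\rangle^{-\frac d2}+\langle t\rangle^{-\frac{2d}{d+2}}.\qedhere
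\]
\end{proof}

\subsection{The two limiting equations}
For \eqref{NLS}, scattering refers to $\dot H^1$ and is equivalent to finiteness of the $Z$-norm.

\begin{theorem}\label{T:NLS}
Let $w$ be a maximal-lifespan solution to \eqref{NLS} with $E^c(w)\le E^c(W)$ and $\delta(w(0))>0$. Then $w$ is global and $\delta(w(t))>0$ for all $t$. If $w$ fails to scatter in one time direction, then $E^c(w)=E^c(W)$, $\delta(w(t))\to0$ in that direction, and $w$ scatters in the other direction.
\end{theorem}

Below $E^c(W)$ this is due to \cite{KM} for radial data in dimensions $3$, $4$, $5$. For general data it is due to \cite{KV} ($d\ge5$), \cite{D4} ($d=4$) and \cite{SZ3} ($d=3$). At the threshold, a non-scattering solution is, up to symmetries, the heteroclinic orbit $W^-$ of \cite{DM,LZ}. For non-radial data see \cite[Theorem 1.1]{CW} ($d=3$), \cite[Theorem 1.3]{MMMZ} ($d=4$), and \cite{SZ5} together with the amendments in \cite[Appendix A]{MMMZ} ($d\ge5$).

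We also use Dodson's mass-critical theorem \cite{Dm}, combined with the $L^2$ stability theory of \cite{TVZ}.

\begin{theorem}\label{T:mass}
For every $A>0$ there exist $L,\eta>0$ such that the following holds. If $(i\partial_t+\Delta)u=|u|^{4/d}u+e$ on $[0,T]$, with $\|u\|_{L^\infty_tL^2_x}\le A$, $u\in L^r_{t,x}$ and $\|e\|_{L^{r'}_{t,x}}\le\eta$, then $\|u\|_{L^r_{t,x}}\le L$.
\end{theorem}

\section{Non-scattering solutions concentrate}\label{S:conc}

We begin with a small data theorem in which the $L^r_{t,x}$ norm is allowed to be large. As in \cite{TV}, a non-admissible Strichartz estimate takes care of small powers.

\begin{lemma}\label{L:small}
For each $A>0$ there is $\eta>0$ such that if $\|u_0\|_{H^1}\le A$ and $\|e^{it\Delta}u_0\|_{Z([0,\infty))}\le\eta$, then the solution to \eqref{CNLS} scatters forward.
\end{lemma}

\begin{proof}
Let $\eta_1=\eta_1(A)$ be small. We work on an interval $[0,T]$ where $\|u\|_Z\le\eta_1$. Set $V=|u|^{\frac4{d-2}}+|u|^p$.

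We claim that $\|u\|_{L^r_{t,x}}\le C(A)$. If $p>\frac4d$, then $r<\frac{p(d+2)}2<q$. So for some $\nu\in(0,p)$, Strichartz estimates give
\[
\|u\|_{L^r_{t,x}}\lesssim A+\Big(\eta_1^{\frac4{d-2}}+\eta_1^\nu\|u\|_{L^r_{t,x}}^{p-\nu}\Big)\|u\|_{L^r_{t,x}} .
\]
If $p=\frac4d$, we use Theorem~\ref{T:mass} with $e=F_0(u)$, noting that $\|e\|_{L^{r'}_{t,x}}\le\eta_1^{\frac4{d-2}}\|u\|_{L^r_{t,x}}$. In both cases the claim follows by continuity in $T$.

By interpolation, $\|V\|_{L^{(d+2)/2}_{t,x}}\le C(A)$. Split $[0,T]$ into $C(A)$ intervals $[t_k,t_{k+1}]$ on which this norm is small. Strichartz estimates then give $\|u\|_S+\|\nabla u\|_S\le C(A)$.

Now let $\sigma=\frac d{d+2}$ and $\|f\|_X=\||\nabla|^\sigma f\|_{L^q_tL^r_x}$. Sobolev embedding and interpolation yield
\[
\|f\|_Z\lesssim\|f\|_X\lesssim\|f\|_Z^{1-\sigma}\|\nabla f\|_S^\sigma .
\]
We have $\|e^{it\Delta}\|_{L^{r'}\to L^r}\lesssim|t|^{-\sigma}$. By the Hardy--Littlewood--Sobolev inequality, the Duhamel operator therefore maps $L^2_tL^{r'}_x$ to $L^q_tL^r_x$. The fractional chain rule \cite{ChW} gives, on any interval,
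\[
\||\nabla|^\sigma F_1(u)\|_{L^2_tL^{r'}_x}\lesssim\|V\|_{L^{(d+2)/2}_{t,x}}\|u\|_X .
\]
Hence
\[
\|u\|_{X([0,t_{k+1}])}\le\|e^{it\Delta}u_0\|_X+C(A)\|u\|_{X([0,t_k])}+\tfrac12\|u\|_{X([t_k,t_{k+1}])}.
\]
By induction on $k$, we get $\|u\|_{Z([0,T])}\le C(A)\eta^{1-\sigma}$, which is at most $\frac12\eta_1$ for small $\eta$. By continuity, all of these bounds hold on $[0,T_+)$. They imply $T_+=\infty$ and scattering.
\end{proof}

The rest of the argument adapts the scattering criteria of \cite{Tao,DMu}.

\begin{proof}[Proof of Proposition~\ref{P:conc}]
By the conservation laws, $u$ is bounded in $H^1$ on $[0,T_+)$. If $T_+<\infty$, the conclusion follows from the blowup criterion. If $T_+=\infty$ and $\|u\|_{Z([T,T+1])}$ is unbounded in $T$, it follows by subdividing. So we assume that
\begin{equation}\label{unif}
T_+=\infty\qtq{and}\sup_{T\ge0}\|u\|_{Z([T,T+1])}<\infty,
\end{equation}
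and show that $u$ scatters. Constants may depend on $u$.

\medskip\noindent\textbf{Step 1.} Call a bounded function $h\ge0$ \emph{negligible} if $\frac1L\int_0^Lh\,dt\to0$ as $L\to\infty$. Positive powers of negligible functions are negligible.

Apply Lemma~\ref{L:Mor} with $\ell=1$ and $R\geq\sqrt d$. We have $D+\mathcal E\lesssim1$, $|\mathcal I|\lesssim R$ and $\limsup\theta\le1$. Therefore
\[
\limsup_{L\to\infty}\frac1L\int_0^L\iint_{|x-y|\le\sqrt d}|u(y)|^2|u(x)|^{p+2}\,dx\,dy\,dt\lesssim\kappa+R^{-\kappa}.
\]
Let $R\to\infty$ and then $\kappa\to0$. It follows that $m(t)=\sup_\square\|u(t)\|_{L^2(\square)}$ is negligible, where $\square$ ranges over unit cubes. Summing the Gagliardo--Nirenberg inequality over cubes gives $\|u\|_r^r\lesssim m^{4/d}\|u\|_{H^1}^2$. By interpolation, $\|u(t)\|_k$ is negligible for $2<k<2^*$.

Fix $s>2^*$ so close to $2^*$ that $(p+1)s'>2$. Since also $\frac{d+2}{d-2}s'<2^*$, the function $h(t)=\|F_1(u(t))\|_{s'}$ is negligible.

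\medskip\noindent\textbf{Step 2.} Fix a small $\tau>0$ and let $b=d(\frac12-\frac1s)>1$. By Fubini's theorem,
\[
H(T)=\int_0^T(T+\tau-t)^{-b}h(t)\,dt
\]
is negligible. Similarly, \eqref{unif} gives $\int_0^L\|u\|_{Z([T,T+\tau])}^q\,dT\lesssim\tau L$ for $L\geq1$. By Chebyshev's inequality, there are $T_n\to\infty$ with
\[
H(T_n)\to0\qtq{and}\|u\|_{Z([T_n,T_n+\tau])}^q\lesssim\tau .
\]
Let $v_n(t)=e^{i(t-T_n)\Delta}u(T_n)$. By \eqref{B}, we have $\|v_n\|_{Z([T_n,T_n+\tau])}\lesssim\tau^c$ for some $c>0$. For $t\ge T_n+\tau$, write
\[
v_n(t)=e^{it\Delta}u_0-i\int_0^{T_n}e^{i(t-t')\Delta}F_1(u(t'))\,dt' .
\]
The first term tends to zero in $L^{2^*}$ as $t\to\infty$. The integral is bounded in $L^2$, and it is $O(H(T_n))$ in $L^s$ by the dispersive estimate. Thus $\sup_{t\ge T_n+\tau}\|v_n(t)\|_{2^*}\to0$. Interpolating with an $\dot H^1$ Strichartz bound, we find $\|v_n\|_{Z([T_n+\tau,\infty))}\to0$. For small $\tau$ and large $n$, Lemma~\ref{L:small} applies to $u(T_n)$.
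\end{proof}

\section{Small-scale limits}\label{S:lim}

We locate bubbles as in Bourgain \cite{Bou}, and count them by means of Lemma~\ref{L:rad}.

\begin{proof}[Proof of Proposition~\ref{P:lim}]
The constants $c,c_1>0$ below depend only on $A$.

\medskip\noindent\textbf{Step 1.} Let $T_n^0=\inf I_n$. Define consecutive intervals $J_n^k=[T_n^{k-1},T_n^k]$ by requiring $\|u_n\|_{Z(J_n^k)}=1$. For each $k\geq1$ this is possible once $n$ is large.

Write $J=J_n^k$. By \eqref{B}, $\|\nabla u_n\|_{S(J)}\lesssim_A1$. By Bernstein's inequality, $\|P_{\le N_0}u_n\|_{Z(J)}\lesssim_A(|J|N_0^2)^{1/q}$. Thus $\|P_{>N_0}u_n\|_{Z(J)}\ge\frac12$ for some $N_0\sim_A|J|^{-1/2}$. Apply \eqref{GMO} with $(a,b)=(r,q)$ to $P_{>N_0}u_n$, and integrate in time. This gives $N\gtrsim_A|J|^{-1/2}$ such that
\[
\|P_Nu_n\|_{L^\infty(J\times\R^d)}\gtrsim_AN^{\frac{d-2}2}.
\]
For large $n$ we have $N\ge1$. The equation and Bernstein's inequality then give
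\[
\|\partial_tP_Nu_n\|_\infty+N\|\nabla P_Nu_n\|_\infty\lesssim_AN^{\frac{d+2}2}.
\]
Set $\lambda_n^k=1/N$, which tends to zero as $n\to\infty$. We conclude that there are $t_n^k$ and $x_n^k$ such that $[t_n^k,t_n^k+c(\lambda_n^k)^2]\subset J_n^k$ and the function
\[
u_n^k(t,x):=(\lambda_n^k)^{\frac{d-2}2}u_n\big(t_n^k+(\lambda_n^k)^2t,\,x_n^k+\lambda_n^kx\big)
\]
obeys $|P_1u_n^k|\ge c$ on $[0,c]\times\{|x|\le c\}$.

Pass to a diagonal subsequence along which
\[
s_n^{k,m}:=(T_n^m-t_n^k)/(\lambda_n^k)^2\to s^{k,m}\in[c,\infty]\qtq{for all}m\ge k,
\]
and let $s^k=\sup_ms^{k,m}$. On each compact subinterval of $[0,s^k)$, the $Z$-norm of $u_n^k$ is bounded in $n$. By Lemma~\ref{L:weak}, we may assume that $u_n^k(t)\rightharpoonup w^k(t)$ for $t\in[0,s^k)$, where $w^k$ solves \eqref{NLS}. The lower bound on $P_1u_n^k$ passes to the limit, so
\begin{equation}\label{bub}
\|w^k\|_{Z([0,c))}\gtrsim_A1\qtq{and}\|\nabla w^k(0)\|_2\gtrsim_A1 .
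\end{equation}
If $\|w^k\|_{Z([0,s^k))}=\infty$ for some $k$, we are done. We assume that all these norms are finite and derive a contradiction.

\medskip\noindent\textbf{Step 2.} Along a further subsequence, for each pair $k,l$ the vector
\[
\Big(\log\frac{\lambda_n^l}{\lambda_n^k},\ \frac{t_n^l-t_n^k}{(\lambda_n^k)^2},\ \frac{x_n^l-x_n^k}{\lambda_n^k}\Big)
\]
either converges or tends to infinity. In the first case we call $k$ and $l$ equivalent.

If $l>k$ is equivalent to $k$, then $w^l|_{[0,c)}$ is a rescaled translate of the restriction of $w^k$ to a subinterval of $[0,s^k)$. For different $l$ these subintervals have disjoint interiors, because the $J_n^l$ do. By \eqref{bub}, each equivalence class is therefore finite. So there are infinitely many classes.

\medskip\noindent\textbf{Step 3.} Since $w^k$ has finite $Z$-norm, $e^{-it\Delta}w^k(t)$ converges in $\dot H^1$ as $t\uparrow s^k$. The limit has norm at least $4c_1$, with $c_1$ independent of $k$. Indeed, by conservation of energy, a solution that is small in $\dot H^1$ at one time is small at all times, and this is excluded by \eqref{bub}.

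We can thus choose a Schwartz function $\phi^k$ with $\|\phi^k\|_{\dot H^1}=1$, and then $S^k<s^k$ close to $s^k$, so that
\[
(w^k(S^k),e^{iS^k\Delta}\phi^k)_{\dot H^1}\ge3c_1\qtq{and}C(A,\phi^k)\int_{S^k}^{s^k}\langle t\rangle^{-6/5}dt\le c_1 .
\]
Take $K$ pairwise inequivalent indices. Choose $m$ so large that $s^{k,m}>S^k$ for each of them. Apply Lemma~\ref{L:rad} to $u_n^k$ on $[S^k,s_n^{k,m}]$ and undo the scaling. For large $n$ this gives
\[
\big(e^{-iT_n^m\Delta}u_n(T_n^m),\,\phi_n^k\big)_{\dot H^1}\ge c_1,\qquad\phi_n^k:=e^{-it_n^k\Delta}\Big[(\lambda_n^k)^{-\frac{d-2}2}\phi^k\Big(\tfrac{\cdot-x_n^k}{\lambda_n^k}\Big)\Big].
\]
The unit vectors $\phi_n^k$ are asymptotically orthogonal in $\dot H^1$, since their relative parameters diverge. Summing over $k$, we obtain $Kc_1\le A\sqrt K$. This is false for large $K$.
\end{proof}

\section{The potential energy criterion}\label{S:pot}

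In view of \cite{DR}, we only need to prove Proposition~\ref{P:pot} for $d=4$. We follow the outline of Dodson \cite{D4}, whose rigidity theorem is stated under a kinetic energy bound. The maximal function and double Duhamel estimates come from \cite{KVq,D4}, and the last step is as in \cite{CW}. The weight of Lemma~\ref{L:Mor} allows us to keep the Morawetz radius fixed even though the scale of the solution varies.

A nonzero maximal-lifespan solution $w$ to \eqref{NLS} in $\R^4$ is \emph{almost periodic} if the functions $\lambda(t)w(t,x(t)+\lambda(t)\,\cdot)$ form a precompact subset of $\dot H^1$, for some $x(t)$ and some continuous $\lambda(t)>0$. We use the following facts, none of which restricts the size of the solution.
\begin{itemize}
\item[(F1)] Almost periodic solutions are global (\cite{KM}; see \cite[Section 5]{DKM}). They satisfy
\[
w(t)=i\lim_{T\to\pm\infty}\int_t^Te^{i(t-s)\Delta}F_0(w(s))\,ds
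\]
weakly in $\dot H^1$ \cite{KV,KVc}.
\item[(F2)] Suppose $w$ is bounded in $\dot H^1$ on $[0,T_+)$ and does not scatter forward. Then a sequence of rescaled spacetime translates of $w|_{[0,T_+)}$ converges, in distributions on $(0,\infty)\times\R^4$, to an almost periodic solution \cite[Section 5]{DKM}.
\item[(F3)] An almost periodic solution with $\sup_\R\lambda<\infty$ belongs to $L^\infty_tL^3_x$ \cite{D4}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{P:pot} for $d=4$]
Suppose that $B:=\sup_t\|w(t)\|_4<\|W\|_4$.

\medskip\noindent\textbf{Step 1.} By conservation of energy, $w$ is bounded in $\dot H^1$. By (F2), we may replace $w$ by an almost periodic solution with $\|w(t)\|_4\le B$ for $t\ge0$.

We normalize further, as in \cite[Section 4]{KV}. For any times $t_n$, a subsequence of
\[
\lambda(t_n)\,w\big(t_n+\lambda(t_n)^2t,\,x(t_n)+\lambda(t_n)x\big)
\]
converges in $C_t\dot H^1_x\cap Z$, on compact time intervals, to an almost periodic solution. If $|t_n|\to\infty$, then $|t_n|/\lambda(t_n)^2\to\infty$, because the limit is global while the $Z$-norm of $w$ between $0$ and $t_n$ diverges. Taking $t_n\to\infty$, we may thus assume $\|w(t)\|_4\le B$ on $\R$.

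Next let $t_n$ maximize $\lambda(t)^2-|t|/n$. Then $\lambda(t)^2\le\lambda(t_n)^2+|t-t_n|/n$. Passing to the limit again, we may also assume $\lambda\le1$ on $\R$.

From now on, constants may depend on $w$. By (F3), the function
\[
f(t)=\|w(t)\|_3^3=\|F_0(w(t))\|_1
\]
is bounded. Let $g$ be its Hardy--Littlewood maximal function. Fix $\kappa\in(0,\frac12]$ with $(1-\kappa)^3>B^2/\|W\|_4^2$. For $T>0$, set
\[
\|h\|_*=\sup_{|I|=T}\|h\|_{L^{2-\kappa}(I)} .
\]
Averages of $f$ over intervals longer than $T$ are $O(T^{-1/(2-\kappa)}\|f\|_*)$. Together with the maximal inequality, this gives $\|g\|_*\lesssim\|f\|_*<\infty$, with a constant independent of $T$.

\medskip\noindent\textbf{Step 2.} By (F1) and the dispersive estimate,
\[
\|P_Nw(t)\|_\infty\lesssim\int_0^\infty\min(N^4,s^{-2})f(t+s)\,ds\lesssim N^2g(t).
\]
Given $\eta>0$, compactness provides $c>0$ such that $\|\nabla P_{\le c/\lambda(t)}w(t)\|_2^2\le\eta$ for all $t$. We apply \eqref{GMO} with $(a,b)=(2,3)$ to this part of $w(t)$, and the inequality $\|h\|_3^3\le\|h\|_2\|h\|_4^2$ to the rest. This gives $f\lesssim\eta g+c^{-1}\lambda$. Choosing $\eta$ small, we obtain
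\begin{equation}\label{flam}
\|f\|_*+\|g\|_*\lesssim\|\lambda\|_* .
\end{equation}

\medskip\noindent\textbf{Step 3.} For $R\ge\sup f$, we claim that
\begin{equation}\label{locmass}
\mu(t)^2:=\sup_z\int\omega_z|w(t)|^2dx\lesssim g(t)^2\Big(1+\log\frac R{g(t)}\Big),\qquad\omega_z(x):=e^{-|x-z|^2/R^2}.
\end{equation}
Let $\tau=g(t)^2$. Using (F1) in both directions, write $w(t)=A_\pm+B_\pm$, where $A_\pm$ is the integral over $|s-t|\le\tau$. Since $F_0(w)\in L^\infty_tL^{4/3}_x$, the endpoint Strichartz estimate gives $\|A_\pm\|_2^2\lesssim\tau$. In the Hilbert space $L^2(\omega_z\,dx)$ we have
\[
\|w(t)\|^2\lesssim\|A_+\|^2+\|A_-\|^2+|\langle B_+,B_-\rangle| .
\]
For $s,s'>0$, a Gaussian integration shows that the kernel of $e^{is\Delta}\omega_ze^{is'\Delta}$ is bounded by $C[(s+s')^2+R^{-4}(ss')^2]^{-1}$. Decomposing dyadically, we get
\begin{align*}
|\langle B_+,B_-\rangle|&\lesssim\int_\tau^\infty\!\!\int_\tau^\infty\frac{f(t+s)f(t-s')}{(s+s')^2+R^{-4}(ss')^2}\,ds\,ds'\\
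&\lesssim g(t)^2\sum_{\tau\le S'\le S}\frac{S'/S}{1+(S'/R^2)^2}\lesssim g(t)^2\Big(1+\log\frac{R^2}\tau\Big).
\end{align*}
This proves \eqref{locmass}.

\medskip\noindent\textbf{Step 4.} We apply Lemma~\ref{L:Mor} with $\gamma=0$ and $R$ large. On cubes of side $R$ we have $\|w\|_{L^2(\square)}^3\le R^2\|w\|_{L^3(\square)}^3$. Hence
\[
\mathcal E\lesssim\mu^2+R^{-2}\sum_\square\|w\|_{L^2(\square)}^4\lesssim\mu^2+\mu f .
\]
Since $f\le g\lesssim1$ almost everywhere, \eqref{locmass} gives $R^{-\kappa}\mathcal E\lesssim R^{-\kappa/2}g^{2-\kappa}$.

By compactness, there is $R_0$ such that on the ball $|x-x(t)|\le R_0\lambda(t)$, the function $w(t)$ has $L^2$ norm $\gtrsim\lambda(t)$ and $L^4$ norm $\gtrsim1$. For $R\ge2R_0$, Sobolev embedding then gives $D\gtrsim\lambda^2(\ell+\lambda)^{-\kappa}$. Also $|\mathcal I|\le C_R$, uniformly in $\ell$. We integrate over intervals of length $T$ and let $\ell\to0$ to obtain
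\[
\|\lambda\|_*^{2-\kappa}\le C_R+CR^{-\kappa/2}\|g\|_*^{2-\kappa}.
\]
By \eqref{flam}, the last term can be absorbed for a large $R$ independent of $T$. Letting $T\to\infty$, we conclude that $f\in L^{2-\kappa}\cap L^\infty\subset L^2(\R)$.

Finally, (F1) and the Strichartz and Bernstein estimates give, for every $N$,
\[
\|P_{\le N}w(t)\|_2\lesssim N\|f\|_{L^2([t,\infty))}\qtq{and}\|P_{>N}w(t)\|_2\lesssim N^{-1}.
\]
So $w$ has finite mass, and $M(w(t))\to0$ as $t\to\infty$. Conservation of mass forces $w=0$, a contradiction.
\end{proof}

\section{One pass}\label{S:pass}

Taking a limit at the time of exit from a neighborhood of $\W$ is a device also used in \cite{MMMZ,AMMZ,CW}. We combine it with Lemma~\ref{L:rad}, and with Lemma~\ref{L:mod} from Appendix~\ref{S:mod}.

\begin{proof}[Proof of Proposition~\ref{P:pass}]
Suppose that the statement fails with $\delta_1=\frac1n$ for all large $n$. By continuity of $\delta$, we find solutions $u_n$ with $E(u_n)\le E^c(W)+n^{-2}$ and times $t_n^-<0<t_n^+$ such that
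\[
\delta(u_n(t_n^\pm))=\tfrac1n,\qquad\delta(u_n(0))=\delta_0,
\]
with $\delta(u_n)\ge\frac1n$ on $[t_n^-,t_n^+]$ and $\delta(u_n)\le\delta_0$ on $[t_n^-,0]$.

Normalize $u_n$ at time $t_n^-$ as in Lemma~\ref{L:mod}, keeping the same notation. By \eqref{m1}, $\gamma_n\lesssim n^{-2}$. By \eqref{m3} and Gronwall's inequality, $\delta_0\lesssim n^{-1}e^{C|t_n^-|}$, so $t_n^-\to-\infty$.

By Lemmas~\ref{L:mod} and~\ref{L:weak}, a subsequence satisfies $u_n(t)\rightharpoonup w(t)$ for all $t\le0$. Here $w$ solves \eqref{NLS}, and $\|w(t)-W\|_{\dot H^1}^2\lesssim\delta_0$ for $t\le0$. In particular, $w$ does not scatter backward. Moreover, $\delta(w(0))\ge\delta_0$, and $E^c(w)\le E^c(W)$ by \eqref{BL}. Theorem~\ref{T:NLS} now shows that $E^c(w)=E^c(W)$, that $\delta(w(t))>0$ for all $t$, and that
\[
e^{-it\Delta}w(t)\to w_+\ne0\qtq{as}t\to\infty .
\]
Using \eqref{BL} again, we see that $u_n(0)\to w(0)$ strongly in $\dot H^1$. By Lemma~\ref{L:stab}, $u_n\to w$ in $C([0,T];\dot H^1)$ for every $T$. Hence $t_n^+\to\infty$.

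Choose a Schwartz function $\phi$ with $(w_+,\phi)_{\dot H^1}=1$. By \eqref{coer}, Lemma~\ref{L:rad} applies on $[0,t_n^+]$ with $A$ independent of $n$. Use it on $[T,t_n^+]$, and let first $n\to\infty$ and then $T\to\infty$. This yields
\[
(u_n(t_n^+),e^{it_n^+\Delta}\phi)_{\dot H^1}\to1 .
\]
On the other hand, Lemma~\ref{L:var} provides $Q_n\in\W$ with $\|u_n(t_n^+)-Q_n\|_{\dot H^1}\to0$. Since $-\Delta Q_n=|Q_n|^{\frac4{d-2}}Q_n$,
\[
|(Q_n,e^{it_n^+\Delta}\phi)_{\dot H^1}|\le\|W\|_{2^*}^{2^*-1}\|e^{it_n^+\Delta}\phi\|_{2^*}\to0 .
\]
This is a contradiction.
\end{proof}

\section{Proofs of the scattering theorems}\label{S:main}

\begin{lemma}\label{L:gap}
There is $\eps_1>0$ such that every solution to \eqref{CNLS} with $E(u)\le E^c(W)+\eps_1^2$ and $\delta(u(t))\ge\delta_1$ for $t$ close to $T_+$ scatters forward.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $u_n$ for each $\eps_1=\frac1n$. By \eqref{coer} and Proposition~\ref{P:conc}, there is an interval $I_n$ with $|I_n|\le\frac1n$ and $\|u_n\|_{Z(I_n)}\ge n$, on which $\delta(u_n)\ge\delta_1$. By \eqref{coer}, the bound required in Proposition~\ref{P:lim} holds uniformly in $n$. The resulting solution $w$ has infinite $Z$-norm on $[0,T^*)$ and obeys $\delta(w(t))\ge\delta_1$ there. Also $E^c(w)\le E^c(W)$, by \eqref{BL}. This contradicts Theorem~\ref{T:NLS}.
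\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:above} and~\ref{T:thr}]
Set $\eps_*=\min(\eps_1,\delta_1)$ and $C_*=2C_1$. Suppose that $u$ obeys \eqref{En} and does not scatter forward. Proposition~\ref{P:pass} and Lemma~\ref{L:gap} show that
\begin{equation}\label{stay}
\delta(u(t_1))\le\delta_1\quad\Longrightarrow\quad\delta(u(t))<\delta_0\text{ on }[t_1,T_+).
\end{equation}
By Lemma~\ref{L:gap}, such a time $t_1$ exists. Proposition~\ref{P:eject}(ii) then provides a time $t_0$ with $\delta(u(t_0))\le\eps$.

We claim that $\delta(u(t))\le C_*\eps$ on $[t_0,T_+)$, for \emph{any} $t_0$ with $\delta(u(t_0))\le\eps$. If $\eps=0$, this holds because $\delta$ cannot change sign, by Lemma~\ref{L:var}. If $\eps>0$, consider a component of the set $\{t>t_0:\delta(u(t))>\eps\}$. By \eqref{stay} and Proposition~\ref{P:eject}(ii), it does not extend to $T_+$. So $\delta=\eps$ at both of its endpoints, and Proposition~\ref{P:eject}(i) gives the claim. This proves Theorem~\ref{T:above}(i).

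If $u$ does not scatter backward either, the claim also applies backward from $t_0$. Then $\delta(u(t))\le C_*\eps$ on the whole lifespan, which proves (ii).

Under the hypotheses of Theorem~\ref{T:thr}, Lemma~\ref{L:var} gives $\delta(u(t))>0$ for all $t$. So part (i) with $\eps=0$, together with time reversal, gives scattering in both directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:crit}]
Suppose that $u$ does not scatter forward. Under either hypothesis, $u$ is bounded in $H^1$ on $[0,T_+)$, and Propositions~\ref{P:conc} and~\ref{P:lim} apply. Let $t_n$, $x_n$, $\lambda_n$ and $w$ be as in Proposition~\ref{P:lim}.

If $d=3$ and $u$ is radial, the bound $|u(t,x)|\lesssim|x|^{-1/2}$ and the fact that $w\ne0$ show that $x_n/\lambda_n$ is bounded. Then $w$ is a translate of a radial solution. So in all cases Proposition~\ref{P:pot} gives $\sup_t\|w(t)\|_{2^*}\ge\|W\|_{2^*}$. By weak lower semicontinuity, this is incompatible with (b).

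Now assume (a). Given $\eta>0$, choose $t$ with $\|w(t)\|_{2^*}\ge\|W\|_{2^*}-\eta$, and let $\tau_n=t_n+\lambda_n^2t$. By \eqref{Sob}, $\|\nabla w(t)\|_2^2\ge\|\nabla W\|_2^2-C\eta$. Choose $\varphi\in C_c^\infty$ with $\|\nabla(w(t)-\varphi)\|_2^2\le\eta$. By (a) and weak convergence,
\[
u(\tau_n)=\lambda_n^{-\frac{d-2}2}\varphi\big(\tfrac{\cdot-x_n}{\lambda_n}\big)+h_n,\qquad\limsup_n\|\nabla h_n\|_2^2\lesssim\eta .
\]
The first term tends to zero in $L^2\cap L^{p+2}$, and $h_n$ is bounded in $L^2$. By interpolation, $\limsup_n\|u(\tau_n)\|_{p+2}^{p+2}\lesssim_u\eta^c$ for some $c>0$. Evaluating the energy at $\tau_n$, we find
\[
E(u)\le\tfrac12\|\nabla W\|_2^2-\tfrac1{2^*}\big(\|W\|_{2^*}-\eta\big)^{2^*}+C_u\eta^c .
\]
Letting $\eta\to0$ gives $E(u)\le E^c(W)$. Thus $\delta(u(t))$ has a constant, nonzero sign. If it is positive, then $u$ scatters by Theorem~\ref{T:thr}. If it is negative, then (a) forces $\delta(u(t))\to0$ as $t\to T_+$, which is excluded by Proposition~\ref{P:eject}(ii) with $\eps=0$. Both cases give a contradiction.
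\end{proof}

\appendix

\section{Modulation analysis}\label{S:mod}

We use the modulated virial estimate of Duyckaerts and Merle \cite{DM}, with a bootstrap in a fixed frame as in \cite{MMMZ,AMMZ}. No differentiable modulation parameters are needed.

A function $f$ close to $\W$ has a nearest point in $\W$. Indeed, such a point is a maximizer of $(f,Q)_{\dot H^1}$, and $Q\rightharpoonup0$ when its scale or center diverges. We say that a solution to \eqref{CNLS} has been \emph{normalized at $t_1$} if it has been rescaled, translated and rotated in phase so that $W$ is a nearest point to $u(t_1)$. It then solves \eqref{G} for some $\gamma>0$, and all times refer to the rescaled variable.

\begin{lemma}\label{L:mod}
Let $\delta_0$ be sufficiently small. Suppose that $u$ obeys \eqref{En} and has been normalized at $t_1$, and that $\delta(t):=|\delta(u(t))|$ satisfies $\eps\le\delta(t)\le\delta_0$ on $[t_1,t_2]$. Then for $t\in[t_1,t_2]$,
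\begin{gather}
\gamma\lesssim\delta(t)^2,\qquad\|u(t)-W\|_{\dot H^1}^2\lesssim\delta_0,\label{m1}\\
\int_{t_1}^t\delta(s)\,ds\lesssim\delta(t_1)+\delta(t),\label{m2}\\
\delta(t)\lesssim\delta(t_1)+\int_{t_1}^t\delta(s)\,ds.\label{m3}
\end{gather}
Moreover, $u$ exists on $[t-1,t+1]$ and $\|u\|_{Z([t-1,t+1])}\lesssim1$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be a small constant, with $\delta_0$ much smaller still. Choose $R=R(\eta)$ so that
\[
\|\nabla W\|_{L^2(|x|\ge R)}+\|W\|_{L^{2^*}(|x|\ge R)}\le\eta .
\]
Let $Q(t)\in\W$ be a nearest point to $u(t)$. By Lemma~\ref{L:var},
\begin{equation}\label{near}
\|u(t)-Q(t)\|_{\dot H^1}^2+\gamma\|u(t)\|_{p+2}^{p+2}\lesssim\delta(t)^2,
\end{equation}
and $\delta(u(t))$ has a constant sign on $[t_1,t_2]$.

We work on the largest interval $[t_1,t']\subset[t_1,t_2]$ on which $\|u(t)-W\|_{\dot H^1}\le\eta$. There $\|u(t)\|_{L^{p+2}(|x|\le1)}\gtrsim1$, so $\gamma\lesssim\delta(t)^2$. Also, $Q(t)$ belongs to
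\[
\W_\eta=\{Q\in\W:\|Q-W\|_{\dot H^1}\le2\eta\}.
\]

Since $I_R[Q]=0$, \eqref{near} gives $|I_R[u]|\lesssim R^2\delta(t)$. The functional $K_R-K_\infty$ is an integral over $|x|\ge R$, and it vanishes at $Q(t)$. In that region $u$ and $Q$ are $O(\eta)$ in $L^{2^*}$, and their gradients are $O(\eta)$ in $L^2$. By H\"older's inequality,
\[
|K_R[u]-K_\infty[u]|\lesssim\eta\|u-Q\|_{\dot H^1}\lesssim\eta\,\delta(t).
\]
As $Q$ is a critical point of $E^c$, we also have $|E^c(u)-E^c(W)|\lesssim\delta(t)^2$. Thus \eqref{vir} and \eqref{Kinf} give
\[
\tfrac d{dt}I_R[u]=\tfrac{16}{d-2}\delta(u(t))+O\big((\eta+\delta_0)\delta(t)\big).
\]
We now fix $\eta$ small, which also fixes $R$. Integrating in time gives \eqref{m2}.

Subtracting the equation for $Q(t)$ from \eqref{G}, we find
\begin{equation}\label{ut}
\|\partial_tu\|_{H^{-1}}\lesssim\|u-Q\|_{\dot H^1}+\gamma\|u\|_{p+2}^{p+1}.
\end{equation}
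The right side is $O(\delta(t))$. Since $\|\Delta Q\|_{H^1}\lesssim1$ on $\W_\eta$, it follows that
\begin{equation}\label{lip}
\sup_{Q\in\W_\eta}|(u(t)-u(t_1),Q)_{\dot H^1}|\lesssim\int_{t_1}^t\delta(s)\,ds .
\end{equation}
Let $m(t)=\max_{Q\in\W_\eta}(u(t),Q)_{\dot H^1}=(u(t),Q(t))_{\dot H^1}$. Then
\[
2\big(\|\nabla W\|_2^2-m(t)\big)=\delta(u(t))+\|u(t)-Q(t)\|_{\dot H^1}^2,
\]
so $\big|\|\nabla W\|_2^2-m(t)\big|\sim\delta(t)$. Since \eqref{lip} bounds $|m(t)-m(t_1)|$, we obtain \eqref{m3}.

Finally, by \eqref{m2} and \eqref{lip},
\begin{align*}
\|u(t)-W\|_{\dot H^1}^2={}&\|u(t_1)-W\|_{\dot H^1}^2+\delta(u(t_1))-\delta(u(t))\\
&-2(u(t)-u(t_1),W)_{\dot H^1}\lesssim\delta_0 .
\end{align*}
For small $\delta_0$ this improves the bootstrap hypothesis. Hence $t'=t_2$, and \eqref{m1} holds. The last assertion follows from \eqref{m1} and Lemma~\ref{L:stab} with $w=W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:eject}]
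Normalize $u$ at $t_1$. Part (i) follows from \eqref{m3} and from \eqref{m2} with $t=t_2$.

If the bounds in (ii) held, then \eqref{m1} and \eqref{m2} would give $\gamma^{1/2}(t-t_1)\lesssim\delta_0$ for all $t\in[t_1,T_+)$. Thus $T_+<\infty$. But Lemma~\ref{L:mod} also gives $t+1<T_+$ for all such $t$, which is absurd.
\end{proof}

\section{Failure of scattering above the threshold}\label{S:sharp}

Let $L_R=-\Delta-\frac{d+2}{d-2}W^{\frac4{d-2}}$ and $L_I=-\Delta-W^{\frac4{d-2}}$. By \cite{DM,LZ}, there are $e_0>0$ and nonzero real radial Schwartz functions $Y_1,Y_2$ with
\[
L_RY_1=-e_0Y_2,\qquad L_IY_2=e_0Y_1 .
\]
Changing both signs if necessary, we assume $(W,Y_2)\ge0$.

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
\textbf{Step 1.} Since $\Delta W$ is not Schwartz, it is not a multiple of $Y_2$. So there is a real radial $h\in\dot H^1$ with $(h,W)_{\dot H^1}=0$ and $(h,Y_2)>0$. For $|a|\le a_0:=\frac14\|\nabla W\|_2^{-2}$, let
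\[
f_a=W+\eps(aW+h).
\]
Using $L_RW=\frac4{d-2}\Delta W$, we compute
\begin{equation}\label{fa}
\begin{aligned}
\delta(f_a)&=-2a\eps\|\nabla W\|_2^2+O(\eps^2),\\
E^c(f_a)&\le E^c(W)+\eps^2\big(\tfrac12\|\nabla h\|_2^2-\tfrac2{d-2}a^2\|\nabla W\|_2^2+o(1)\big).
\end{aligned}
\end{equation}
Fix $h$ of small norm, and let $\eps$ be small. In the definition of $f_a$, replace $W$ and $h$ by real radial $C_c^\infty$ functions within $\eps^3$ of them in $\dot H^1$. This preserves \eqref{fa}. For sufficiently small $\gamma\in(0,\eps^2)$ we then have
\[
|\delta(f_a)|<\eps,\qquad E_\gamma(f_a)\le E^c(W)+\eps^2,\qquad E_\gamma(f_{\pm a_0})\le E^c(W).
\]
Let $u^a$ solve \eqref{G} with data $f_a$. It is a rescaled solution to \eqref{CNLS}.

Let $\mathcal A_\pm$ be the set of $a\in[-a_0,a_0]$ for which there is $t>0$ with
\[
\pm\delta(u^a(t))>C_*\eps\qtq{and}|\delta(u^a)|<\delta_0\text{ on }[0,t].
\]
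These sets are relatively open, by continuous dependence. They are disjoint: by Proposition~\ref{P:eject}(i), $|\delta|$ cannot rise from $\eps$ above $C_*\eps$ and return to $\eps$ while staying below $\delta_0$. Moreover, $\mp a_0\in\mathcal A_\pm$, by Lemma~\ref{L:var} and Proposition~\ref{P:eject}(ii) applied with zero excess energy.

By connectedness, some $a=a_\eps$ lies in neither set. The solution $u=u^{a_\eps}$ obeys $|\delta(u(t))|\le C_*\eps$ on $[0,T_+)$. Since $u(0)$ is real, the same holds on $(T_-,0]$. By Lemma~\ref{L:var}, $\dist(u(t),\W)\lesssim\eps$ throughout. Thus $\|u(t)\|_{2^*}\gtrsim1$, and $u$ scatters in neither direction.

\medskip\noindent\textbf{Step 2.} By \eqref{fa}, it remains to show that $a_\eps$ has a negative limit as $\eps\to0$. Fix $T>0$. By Lemma~\ref{L:stab}, for small $\eps$ the solution exists and stays close to $W$ on $[0,T]$. Let $Q(t)\in\W$ be a nearest point to $u(t)$. By Lemma~\ref{L:var} and \eqref{ut}, $\|\partial_tu\|_{H^{-1}}\lesssim\eps$ on $[0,T]$.

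Near $W$, on the finite-dimensional manifold $\W$, we have $\|\Delta(Q-W)\|_{H^1}\lesssim\|Q-W\|_{\dot H^1}$. Therefore
\begin{align*}
\|Q(t)-W\|_{\dot H^1}^2&=(u(t)-u(0),Q(t)-W)_{\dot H^1}+O\big(\eps\|Q(t)-W\|_{\dot H^1}\big)\\
&\lesssim_T\eps\|Q(t)-W\|_{\dot H^1}.
\end{align*}
So $u-W=v_1+iv_2$ is $O_T(\eps)$ in $\dot H^1$. Linearizing the equation, we obtain
\[
\partial_tv_1=L_Iv_2+o_T(\eps),\qquad\partial_tv_2=-L_Rv_1+o_T(\eps)\qtq{in}L^\infty([0,T];H^{-1}),
\]
with $v_2(0)=0$. Pair these equations with $Y_2$ and $Y_1$, respectively. It follows that $y(t)=(v_1(t),Y_2)$ satisfies
\[
y(T)=y(0)\cosh(e_0T)+o_T(\eps).
\]

On the other hand, $Y_2$ is real and lies in the range of $L_R$. Hence it is $L^2$-orthogonal to the tangent space of $\W$ at $W$, and
\[
|y(T)|\le|(u(T)-Q(T),Y_2)|+|(Q(T)-W,Y_2)|\le C\eps+O_T(\eps^2),
\]
with $C$ independent of $T$. Letting $\eps\to0$ and then $T\to\infty$, we get $y(0)=o(\eps)$, that is,
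\[
a_\eps(W,Y_2)+(h,Y_2)\to0 .
\]
Since $(h,Y_2)>0$ and $(W,Y_2)\ge0$, we must have $(W,Y_2)>0$ and $\lim_{\eps\to0}a_\eps<0$.
\end{proof}

\end{document}
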